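\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathcal{E}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\plu}{\mathsf{plu}}
\newcommand{\Max}{\mathsf{Max}}
\newcommand{\ahead}{\vartriangleright}
\newcommand{\weak}{\trianglerighteq}
\renewcommand{\succeq}{\succcurlyeq}
\newcommand{\eps}{\varepsilon}
\newcommand{\axiom}[1]{\textbf{#1}}
\newcommand{\spv}{\textsc{SimultaneousPluralityVeto}\xspace}
\newcommand{\sv}{\textsc{SmithVeto}\xspace}

\title{Balanced Vetoes and Condorcet Rules\\ with Optimal Metric Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kizilkaya and Kempe showed that the optimal metric distortion of 3 is attained
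by a rule that is anonymous, neutral, resolvable, monotone and reversal
symmetric, and that satisfies three majority axioms. Their rule violates the
Pareto property and Condorcet consistency. Schulze's rule has these properties
too, and is also Smith efficient and independent of clones, but its distortion
is unbounded.

We show that no loss in distortion is needed. By letting candidates pass on
surplus support as well as surplus vetoes, we extend the rule of Kizilkaya and
Kempe to an order on all candidates. The order is monotone for every pair, is
unaffected by cloning, and is reversed when the ballots are reversed. A candidate
who is not behind another has at most three times that candidate's cost.
Electing the leading members of the Smith set gives a rule with distortion 3
that satisfies anonymity, neutrality, monotonicity, reversal symmetry, the
Pareto property, Smith efficiency, independence of clones and asymptotic
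resolvability, and whose ties can be broken by two additional voters. A
polynomial-time variant needs only one additional voter, and is independent of
clones for all but a vanishing fraction of elections.

These rules give up two guarantees of the earlier rule: convex ties, and a
strong form of resolvability. Every anonymous, neutral and reversal symmetric
Condorcet rule must give up both. The Pareto property alone, in contrast, can be
added without giving up anything.
\end{abstract}

\section{Introduction}

Ranked-choice voting rules are commonly judged in two ways. The axiomatic
approach asks how a rule behaves: whether extra support can hurt a winner,
whether similar candidates split the vote, and whether a candidate who wins all
head-to-head contests is elected. The metric distortion approach \cite{ABEPS}
places the $n$ voters and $m$ candidates in an unknown metric space, and asks how
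much larger the winner's total distance to the voters can be than that of the
best candidate. No deterministic rule has distortion below 3 \cite{ABEPS}, and
3 is attainable \cite{GHS,KK22}.

The two approaches have favored different rules. \textsc{RankedPairs}
\cite{Tideman} and \textsc{Schulze} \cite{Schulze} satisfy long lists of axioms,
but have distortion $\Theta(\sqrt m)$ \cite{Kempe}. In fact, every deterministic
rule that uses only head-to-head margins has distortion at least $3.1128$
\cite{CRTW}.

Kizilkaya and Kempe \cite{KK23} brought the approaches closer with \spv. In this
rule, a candidate's first-place votes are his initial weight. For one unit of
time, each voter consumes the weight of her least preferred remaining candidate
at unit speed, removing him if he has nothing left to consume. The candidates
who last until time 1 win. The main theorem of \cite{KK23}, restated as
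Theorem~\ref{thm:kk} below, gives this rule distortion 3, convex ties and eight
axioms. Its authors note that it violates the \axiom{Pareto Property},
\axiom{Condorcet Consistency} and \axiom{Electoral Consistency}. They ask which
violations can be repaired, which combinations of axioms exclude low distortion,
and whether ties are asymptotically rare.

They also observe that one may simply elect the Condorcet winner when there is
one. This repair is fragile. If the Condorcet winner is replaced by three clones
in a majority cycle, it no longer applies, and all three clones may lose. The
robust requirement is to elect from the \emph{Smith set}, the smallest non-empty
set of candidates who beat everyone else. Running \spv on the Smith set does so
with distortion 3, but it destroys \axiom{Monotonicity}.

\begin{example}\label{ex:naive}
Thirteen voters have the following rankings:
\[
5\times (d\succ c\succ a\succ b),\quad 2\times (b\succ c\succ d\succ a),\quad
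2\times (b\succ c\succ a\succ d),\quad 4\times (a\succ b\succ c\succ d).
\]
Here $a$ beats $b$, $b$ beats $c$, $c$ beats $d$, and $d$ beats $a$, so everyone
is in the Smith set. Candidate $b$ is removed at time $4/5$, and $d$ and $c$ at
time $5/6$, so $a$ wins. Now let one voter of the second type move $a$ above $d$.
The Smith set becomes $\{a,b,c\}$, and on these candidates the only winner
is~$c$.
\end{example}

To avoid this, we rank all candidates first and consult the Smith set afterwards.
The ranking then needs two properties. It must guarantee a cost ratio of 3 for
\emph{every} pair, since its top candidates may lie outside the Smith set. It
must also be monotone for every pair: a candidate who moves up on a ballot must
not fall behind anyone.

\subsubsection*{Our Main Contribution}

We construct such a ranking. In \spv, a weak candidate absorbs only as many
vetoes as he has support, and the remaining vetoes move up the ballots. We add
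the mirror image of this step: a strong candidate keeps only as much support as
he has vetoes, and the remaining support moves down the ballots. The states in
which support and vetoes balance form a lattice. The sequence in which candidates
turn from weak to strong along this lattice defines the \emph{balance order}
(Section~\ref{sec:order}). Its maximal elements are the winners of \spv.

Our main result, Theorem~\ref{thm:main}, concerns the rule \sv, which elects the
leading members of the Smith set in this order. It has distortion 3 and
satisfies \axiom{Anonymity}, \axiom{Neutrality}, \axiom{Monotonicity},
\axiom{Reversal Symmetry}, the \axiom{Pareto Property} and \axiom{Smith
Efficiency}. It has a unique winner in all but an $m^3/\sqrt n$ fraction of
elections. We give three versions, which share these properties and differ as
follows.
\begin{center}
\begin{tabular}{llll}
\hline
Version & Independent of clones & Voters to break a tie & Polynomial time\\
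\hline
max & always & two (one if $n$ is even) & not known\\
sum & always & no bound claimed & yes\\
perturbed & unless the sum version ties & one & yes\\
\hline
\end{tabular}
\end{center}
We do not obtain one rule that is both always independent of clones and always
resolvable by a single voter. The max version misses this by one voter, and only
for odd $n$.

We also determine which of the three violated axioms can be added to
Theorem~\ref{thm:kk} as it stands. The \axiom{Pareto Property} can
(Theorem~\ref{thm:pareto}). \axiom{Electoral Consistency} cannot, and
\axiom{Condorcet Consistency} requires exactly the two concessions that the
perturbed version makes (Proposition~\ref{prop:limits}). Along the way, we show
that \spv itself is asymptotically resolvable.

\subsubsection*{Related Work}

\spv builds on the consumption rule of Ianovski and Kondratev \cite{IK}, and was
later extended to $k$-approval weights \cite{KK25}. Rossi \cite{Rossi} recently
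studied a regularization of the veto core in the metric setting. The full text
of that paper was not available to us, so we claim no priority for breaking ties
by regularization, or for our side results on \spv and its Pareto efficient
refinement.

Our distortion bound uses the matching condition of Munagala and Wang \cite{MW},
in a form that appears in the work of Charikar et al.~\cite{CRWW}. A ranking with
a pairwise cost ratio of 3 can already be obtained by repeatedly electing and
deleting a winner; Kizilkaya, Aggarwal and Micha \cite{KAM} study such recursive
rankings. What the balance order adds is the axioms, above all pairwise
monotonicity.

Passing surplus support down the ballots is the idea behind the versions of the
single transferable vote due to Meek and Warren \cite{Meek,Warren}. Rationing at
most one side of each market comes from Dr\`eze \cite{Dreze}, and our lattice
arguments are of the kind familiar from markets with gross substitutes. Choosing
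the member of the Smith set that another rule ranks highest is a folklore
construction. Our impossibility statements are short, and two of them are
corollaries of theorems of Holliday \cite{Holliday} and Young \cite{Young}.

\section{Preliminaries}

An election $\E$ consists of a set $V$ of $n\ge1$ voters, a set $C$ of $m$
candidates, and a strict ranking $\succ_v$ of $C$ for each voter $v$. We write
$a\succeq_v b$ if $a\succ_v b$ or $a=b$. Statements such as $B\succ_v a$ apply to
every member of the set $B$. The candidates whom $v$ ranks strictly below and
strictly above $c$ form the sets $L_v(c)$ and $U_v(c)$. The number of first-place
votes of $c$ is $\plu(c)$. To \emph{raise} a candidate is to move him up in one
ranking, changing nothing else. A voting rule $f$ returns a non-empty set
$f(\E)\subseteq C$ of winners. For vectors, $\le$, $\vee$ and $\wedge$ denote
coordinatewise comparison, maximum and minimum.

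Candidate $a$ \emph{beats} $b$ if more than $n/2$ voters rank $a$ above $b$. He
\emph{weakly beats} $b$ if at least $n/2$ voters do, and \emph{dominates} $b$ if
all do. A non-empty set is \emph{dominant} if each member beats each non-member.
The \emph{Smith set} $S$ consists of the candidates who reach all others in the
directed graph of the relation ``weakly beats.'' It is dominant, is contained in
every dominant set, and induces a strongly connected subgraph.

\subsection{Metric Distortion}

A (pseudo)metric $d$ on $V\cup C$ is \emph{consistent} with $\E$ if $a\succ_v b$
implies $d(v,a)\le d(v,b)$. Let $\cost(c)=\sum_v d(v,c)$. A rule has
\emph{distortion 3} if $\cost(w)\le 3\,\cost(c)$ for every election, consistent
metric, winner $w$ and candidate $c$. We include a proof of the following known
criterion.

\begin{lemma}[\cite{MW}; see also \cite{CRWW}]\label{lem:cut}
Let $a\ne b$. Suppose that every partition of $C$ into sets $A\ni a$ and
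$B\ni b$ satisfies
\begin{equation}\label{eq:cut}
|\{v: B\succ_v a\}|+|\{v: b\succ_v A\}|\le n .
\end{equation}
Then $\cost(a)\le3\,\cost(b)$ for every consistent metric. In particular, this
holds if $a$ weakly beats $b$.
\end{lemma}

\begin{proof}
Form a bipartite graph on two copies of $V$, joining $v$ to $u$ if some $c$ has
$a\succeq_v c$ and $c\succeq_u b$. For non-empty $T\subseteq V$, let
$A=\{c: a\succeq_v c\text{ for some }v\in T\}$ and $B=C\setminus A$. If $b\in A$,
every voter is a neighbor of $T$. Otherwise, $T$ is contained in the first set in
\eqref{eq:cut}, and its non-neighbors form the second. Thus Hall's theorem gives
a perfect matching. A matched pair $(v,u)$ satisfies
\[
d(v,a)\le d(v,c)\le d(v,b)+d(b,u)+d(u,c)\le d(v,b)+2d(u,b),
\]
and we sum over the matching. If $a$ weakly beats $b$, both sets in
\eqref{eq:cut} have size at most $n/2$.
\end{proof}

\subsection{Axioms}

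A \emph{clone set} is a non-empty set $K\subseteq C$ whose members are
consecutive in every ranking. Replacing $K$ by a single candidate $k$ gives the
\emph{contracted} election $\bar\E$. The map $\pi$ sends $K$ to $k$ and fixes all
other candidates.

\begin{itemize}
\item \axiom{Anonymity} and \axiom{Neutrality}: the rule commutes with renaming
voters and candidates.
\item \axiom{Monotonicity}: a winner who is raised remains a winner.
\item \axiom{Reversal Symmetry}: for $m\ge2$, a unique winner loses when all
rankings are reversed.
\item \axiom{Pareto Property}: no winner is dominated.
\item \axiom{Mutual Majority}: if more than $n/2$ voters rank a non-empty set $X$
above its complement, all winners are in $X$. \axiom{Majority} and
\axiom{Majority Loser} are the cases $|X|=1$ and $|X|=m-1$.
\item \axiom{Condorcet Consistency}: a candidate who beats all others is the
unique winner.\footnote{In \cite{KK23}, a Condorcet winner need only weakly beat
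all others. Requiring all winners to be of that kind whenever possible
contradicts \axiom{Reversal Symmetry}: consider a majority cycle on three
candidates and a fourth candidate tied with each of them.}
\axiom{Condorcet Loser}: for $m\ge2$, a candidate beaten by all others loses.
\item \axiom{Smith Efficiency}: all winners are in the Smith set. This implies
the five axioms in the two preceding items.
\item \axiom{Independence of Clones}: $\pi(f(\E))=f(\bar\E)$ for every clone set.
\item \axiom{Resolvability} \cite{Tideman}: any winner $w$ becomes the unique
winner after adding \emph{some} ballot that ranks $w$ first. \axiom{Strong
Resolvability}, the form proved in \cite{KK23}, asks this of \emph{every} such
ballot.
\item \axiom{Convexity}: in every consistent embedding into a normed space, no
loser lies in the interior of the convex hull of the winners.
\item \axiom{Electoral Consistency}: if two disjoint electorates have common
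winners, then exactly these win in the combined electorate.
\end{itemize}

A set is \emph{prefix-intersecting} if it is the intersection of one initial
segment from each voter's ranking. A rule that returns only such sets satisfies
\axiom{Convexity} \cite{KK23}.

\begin{theorem}[Kizilkaya and Kempe \cite{KK23}]\label{thm:kk}
\spv has distortion 3 and returns a non-empty prefix-intersecting set. It
satisfies \axiom{Convexity}, \axiom{Anonymity}, \axiom{Neutrality}, \axiom{Strong
Resolvability}, \axiom{Monotonicity}, \axiom{Majority}, \axiom{Majority Loser},
\axiom{Mutual Majority} and \axiom{Reversal Symmetry}.
\end{theorem}

\section{The Balance Order}\label{sec:order}

In this section, we define the order, establish its properties, relate it to
\spv, and show how to compute one version of it.

\subsection{Balancing Support against Vetoes}

A \emph{level vector} is a vector $z\in[-1,1]^C$. It gives each candidate a
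\emph{veto cap} and a \emph{support cap},
\[
\alpha(c)=\min\{1,1+z(c)\}\qquad\text{and}\qquad \sigma(c)=\min\{1,1-z(c)\}.
\]
At least one of the two caps equals 1. We call $z$ \emph{anchored at $a$} if
$z(a)=0$, that is, if both caps of $a$ equal 1. Caps are extended to sets by one
of two \emph{aggregators}:
\[
\alpha[X]=\max_{c\in X}\alpha(c)\quad\text{(max)},\qquad\qquad
\alpha[X]=\min\Big\{1,\sum_{c\in X}\alpha(c)\Big\}\quad\text{(sum)}.
\]
We set $\alpha[\emptyset]=0$, and define $\sigma[X]$ with the same aggregator.
Voter $v$ gives candidate $c$
\[
\text{the \emph{veto} }\ \alpha[L_v(c)\cup\{c\}]-\alpha[L_v(c)]
\quad\text{and the \emph{support} }\ \sigma[U_v(c)\cup\{c\}]-\sigma[U_v(c)].
\]
Under the sum aggregator, she spends one unit of veto from the bottom of her
ballot upwards, and one unit of support from the top downwards, subject to the
caps. Under the max aggregator, $\alpha(c)$ and $\sigma(c)$ are the times until
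which $c$ can be opposed and supported. In both cases, the veto is non-decreasing
and 1-Lipschitz in $\alpha(c)$, is non-increasing in $\alpha[L_v(c)]$, and
vanishes if $\alpha(c)=0$ or $\alpha[L_v(c)]=1$. The same holds for support.

Fix an aggregator and a parameter $\eps\in[0,1/m^2]$. The main case is $\eps=0$;
positive values serve only to break ties. The \emph{excess} of $c$ is
\[
e(c;z)=(\text{total support of }c)-(\text{total veto of }c)
+\eps\sum_{c'\in C}\big(z(c')-z(c)\big).
\]

\begin{definition}[Balanced Vectors]
A level vector $z$ is \emph{balanced} if $e(c;z)=0$ for all $c$. The set of
balanced vectors anchored at $a$ is denoted by $Z_a$.
\end{definition}

We use three direct consequences of the definitions.
\begin{itemize}
\item[(E1)] If $y\ge z$ and $y(c)=z(c)$, then $e(c;y)\ge e(c;z)$. The inequality
is strict if $\eps>0$ and $y\ne z$.
\item[(E2)] By telescoping, $\sum_c e(c;z)=n(\sigma[C]-\alpha[C])$. This is 0 for
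anchored vectors.
\item[(E3)] If $z(c)=-1$ then $e(c;z)\ge0$, and if $z(c)=1$ then $e(c;z)\le0$.
\end{itemize}
Define the continuous map $\Phi(z)=z+e(\cdot\,;z)/(n+1)$. Since $e(c;z)$ is
$(n+1)$-Lipschitz in $z(c)$, (E1) shows that $\Phi$ preserves $\le$. By (E3), it
therefore maps $[-1,1]^C$ into itself. Its fixed points are the balanced vectors.

\begin{lemma}\label{lem:lattice}
Every $Z_a$ is non-empty. If $z$ and $z'$ are balanced, then so are $z\vee z'$
and $z\wedge z'$.
\end{lemma}

\begin{proof}
On the vectors anchored at $a$, apply $\Phi$ to all coordinates but $a$.
Brouwer's theorem gives an anchored vector with $e(c;z)=0$ for all $c\ne a$. It
is balanced by (E2).

A balanced vector has $\alpha[C]=\sigma[C]$ by (E2), and so both equal 1. Hence
$z\vee z'$ has $\alpha[C]=1$, and its excesses sum to at most 0. Each of them is
non-negative by (E1), so all vanish. The argument for $z\wedge z'$ is symmetric.
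\end{proof}

\subsection{The Order and its Properties}

\begin{definition}[Balance Order]
Candidate $a$ is \emph{ahead of} $b$, written $a\ahead b$, if every balanced $z$
with $z(b)\ge0$ has $z(a)>0$. We write $a\weak b$ if $b$ is not ahead of $a$,
that is, if some balanced $z$ has $z(a)\ge0\ge z(b)$. For $X\subseteq C$, let
$\Max(X)=\{a\in X: a\weak b\text{ for all }b\in X\}$.
\end{definition}

The relation $\ahead$ is transitive by definition, and irreflexive because
$Z_a\ne\emptyset$. It is thus a strict partial order, and $\Max(X)$ is non-empty
whenever $X$ is. Taking meets, respectively joins, of witnessing vectors with a
member of $Z_a$ shows that, for $a\in X$ and any $b$,
\begin{align}
a\in\Max(X)&\iff\text{some $z\in Z_a$ has $z\le0$ on $X$},\label{eq:max}\\
b\weak a&\iff\text{some $z\in Z_a$ has $z(b)\ge0$}.\label{eq:rival}
\end{align}

\begin{theorem}\label{thm:order}
For either aggregator and every $\eps\in[0,1/m^2]$, the following hold.
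\begin{enumerate}
\item\label{o:dist} If $a\weak b$, then $\cost(a)\le3\,\cost(b)$ for every
consistent metric.
\item\label{o:rev} Reversing all rankings reverses $\ahead$.
\item\label{o:par} If $a\in\Max(X)$ and $b\in X$ dominates $a$, then
$b\in\Max(X)$.
\item\label{o:mon} Each of the relations $a\weak b$ and $a\ahead b$ is preserved
by raising $a$, and by adding a voter who ranks $a$ first.
\item\label{o:res} Let $a\in\Max(X)$, and add a voter who ranks $a$ first. Suppose
that $\eps>0$, or that the aggregator is max and she ranks $X\setminus\{a\}$ at
the bottom. Then $a$ is afterwards ahead of every other member of $X$.
\item\label{o:clone} Let $\eps=0$, and let $a,b$ not both lie in the clone set
$K$. Then $a\weak b$ in $\E$ if and only if $\pi(a)\weak\pi(b)$ in $\bar\E$.
\item\label{o:ties} Let $\eps=0$. If the rankings are independent and uniformly
random, then $\ahead$ is a linear order with probability at least
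$1-m^3/\sqrt n$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part \ref{o:dist}.} Let $a\ne b$, let $z$ be balanced with
$z(a)\ge0\ge z(b)$, and partition $C$ into $A\ni a$ and $B\ni b$. Let $N_1$ and
$N_2$ be the two terms on the left of \eqref{eq:cut}. Since $\alpha(a)=1$, a voter
with $B\succ_v a$ gives a full unit of veto to $A$. Since $\sigma(b)=1$, a voter
with $b\succ_v A$ gives no support to $A$. The $\eps$-terms between members of
$A$ cancel, so
\[
0=\sum_{c\in A}e(c;z)\le (n-N_2)-N_1+2\eps|A||B|\le n-N_1-N_2+\tfrac12 .
\]
By integrality, \eqref{eq:cut} holds, and Lemma~\ref{lem:cut} applies.

\medskip\noindent
\emph{Part \ref{o:rev}.} Reversing the rankings and replacing $z$ by $-z$
exchanges support with vetoes, and negates every excess.

\medskip\noindent
\emph{Part \ref{o:par}.} Take $z\in Z_a$ with $z\le0$ on $X$. If $z(b)=0$, we are
done by \eqref{eq:max}, so let $z(b)<0$. Every voter's veto is used up before it
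reaches $b$, because $\alpha(a)=1$. If $\eps=0$, increasing $z(b)$ to 0 therefore
changes no veto and no support, and \eqref{eq:max} applies. If $\eps>0$, note also
that $a$ receives no support, because $\sigma(b)=1$. Then
$e(b;z)-e(a;z)\ge-\eps m\,z(b)>0$, a contradiction.

\medskip\noindent
\emph{Part \ref{o:mon}.} Primes refer to the modified election. For every $y$
anchored at $a$,
\begin{equation}\label{eq:improve}
e'(c;y)\le e(c;y)\qquad\text{for all }c\ne a .
\end{equation}
Indeed, raising $a$ can only move $a$ from $L_v(c)$ to $U_v(c)$, and an added
voter gives all her support to $a$. We claim that
\begin{equation}\label{eq:cross}
z\in Z_a,\ z'\in Z'_a\quad\Longrightarrow\quad
z\vee z'\in Z_a,\ \ z\wedge z'\in Z'_a .
\end{equation}
For $c\ne a$, both $e(c;z)$ and $e(c;z')$ are non-negative, so
$e(c;z\vee z')\ge0$ by (E1). Also $e(a;z\vee z')\ge e(a;z)=0$. By (E2), all these
excesses vanish. Similarly, $e'(c;z\wedge z')\le0$ for $c\ne a$, and
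$e'(a;z\wedge z')\le e'(a;z')=0$, so these vanish too.

If $a\weak b$, choose $z$ with $z(b)\le0$ by \eqref{eq:max}. For any $z'\in Z'_a$,
the vector $z\wedge z'$ shows that $a\weak' b$. If $b\weak' a$, choose $z'$ with
$z'(b)\ge0$ by \eqref{eq:rival}. For any $z\in Z_a$, the vector $z\vee z'$ shows
that $b\weak a$. Hence $a\ahead b$ implies $a\ahead' b$.

\medskip\noindent
\emph{Part \ref{o:res}.} Take $z\in Z_a$ with $z\le0$ on $X$. If the claim fails,
then by \eqref{eq:rival} some $z'\in Z'_a$ has $z'(b)\ge0$ for some
$b\in X\setminus\{a\}$. For this $z'$, choose the $b$ whom the new voter ranks
lowest. Let $y=z\vee z'$. Then $y\in Z_a$ by \eqref{eq:cross}, and $y(b)=z'(b)$.
Thus
\begin{equation}\label{eq:tight}
0=e(b;y)\ge e(b;z')\ge e'(b;z')=0 .
\end{equation}
Suppose that the aggregator is max and the new voter ranks $X\setminus\{a\}$ at
the bottom. Under $z'$, all candidates she ranks below $b$ have veto cap less than
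1. She therefore gives $b$ a positive veto and no support, so the second
inequality in \eqref{eq:tight} is strict, a contradiction.

Suppose instead that $\eps>0$. The strict form of (E1) and \eqref{eq:tight} give
$y=z'$, so $z'$ is balanced in both elections. But under $z'$ the new voter gives
$a$ one unit of support and no veto, because $b$ has veto cap 1. This is again a
contradiction.

\medskip\noindent
\emph{Part \ref{o:clone}.} For a level vector $z$ of $\E$, let $\bar z$ agree with
$z$ outside $K$ and give $k$ the caps $\alpha[K]$ and $\sigma[K]$. This defines a
level, because one of these caps is 1. Since $K$ is consecutive in every ranking,
the excesses $\bar e$ of $\bar\E$ satisfy
\begin{equation}\label{eq:contract}
\bar e(c;\bar z)=e(c;z)\ \text{ for }c\in C\setminus K,\qquad
\bar e(k;\bar z)=\sum_{c\in K}e(c;z).
\end{equation}
For $c\in K$, moreover, $z(c)\ge0$ implies $\bar z(k)\ge0$, and $z(c)\le0$ implies
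$\bar z(k)\le0$. This proves the ``only if'' direction.

For the converse, let $x$ be balanced in $\bar\E$, and let $c_0\in K$. It suffices
to find a balanced $z$ that agrees with $x$ outside $K$, and for which $z(c_0)$
has the sign of $x(k)$. All vectors considered below agree with $x$ outside $K$.

If $x(k)=0$, fix $z(c_0)=0$, which ensures $\bar z=x$. Apply Brouwer's theorem to
$\Phi$ on the coordinates in $K\setminus\{c_0\}$. At a fixed point, their excesses
vanish, and by \eqref{eq:contract} so do all others.

If $x(k)>0$, consider the vectors with $\sigma[K]\le1-x(k)$ and $e(c;z)\le0$ for
all $c\in K$. They are positive on $K$. They form a compact set, which by (E3)
contains the vector equal to 1 on $K$. Let $z$ minimize the sum of coordinates
over this set. If $\sigma[K]=1-x(k)$, then $\bar z=x$, and $z$ is balanced by
\eqref{eq:contract}. Otherwise, $e(c;z)=0$ for all $c\in K$, since by (E1) a
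coordinate with negative excess could be lowered slightly. Since $\bar z\ge x$,
the other excesses are non-negative by (E1) and \eqref{eq:contract}. Their sum is
at most 0 by (E2), as $\alpha[C]=1$. So $z$ is balanced. The case $x(k)<0$ follows
by reversal.

\medskip\noindent
\emph{Part \ref{o:ties}.} Fix $a\ne b$. If they are incomparable, then
\eqref{eq:max} with $X=\{a,b\}$ and a join give a balanced vector anchored at
both. Call a voter \emph{extreme} if she ranks one of $a,b$ first and the other
last. Under a vector anchored at both, she gives all her support to her top
choice, and all her veto to her bottom choice.

Condition on the set of extreme voters, of size $N$, and on the rankings of all
other voters. Let $j$ be the number of extreme voters who rank $a$ first. We claim
that $a$ and $b$ can be incomparable for at most one value of $j$. Otherwise, let
$z$ and $z'$ be balanced and anchored at both, in elections with values $j<j'$. In
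the first election, the excess under $z'$ is $2(j'-j)>0$ at $b$, and is 0 outside
$\{a,b\}$. By (E1), the excess under $z\vee z'$ is positive at $b$ and
non-negative elsewhere; at $a$ we compare with $z$. This contradicts (E2).

The conditional probability of incomparability is thus at most
$2^{-N}\binom{N}{\lfloor N/2\rfloor}\le(N+1)^{-1/2}$. The variable $N$ is binomial
with parameters $n$ and $p=2/(m(m-1))$, so
$\mathbb E[1/(N+1)]\le1/((n+1)p)$. By Jensen's inequality, $a$ and $b$ are
incomparable with probability at most $m/\sqrt{2n}$. A union bound over pairs
finishes the proof.
\end{proof}

\subsection{Relation to \spv}

\begin{proposition}\label{prop:spv}
For the max aggregator and $\eps=0$, the winner set $W$ of \spv equals $\Max(C)$.
Raising a member of $W$ creates no new winner.
\end{proposition}

\begin{proof}
Let $\tau(c)<1$ be the time at which a loser $c$ is removed, and let $\tau=1$ on
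$W$. Voter $v$ consumes $c$ for a time of $(\tau(c)-\tau[L_v(c)])_+$, and all
weight is consumed by time 1. Hence the vector $\tau-1$ is balanced, and
$W\subseteq\Max(C)$.

We claim that $\alpha\le\tau$ for every $\alpha\in[0,1]^C$ satisfying
\begin{equation}\label{eq:sub}
\sum_{v\in V}\big(\alpha(c)-\alpha[L_v(c)]\big)_+\le\plu(c)
\qquad\text{for all }c\notin W .
\end{equation}
We use induction over the losers in their order of removal. Let $T\ne\emptyset$ be
the set of voters who oppose $c$ when he is removed. No one else has consumed him,
so $\plu(c)=\sum_{v\in T}(\tau(c)-\tau[L_v(c)])$. For $v\in T$, all of $L_v(c)$
was removed before $c$, so $\alpha[L_v(c)]\le\tau[L_v(c)]$. Thus
$\alpha(c)>\tau(c)$ would contradict \eqref{eq:sub}.

The veto caps of any balanced $z\le0$ satisfy \eqref{eq:sub}, so
$\Max(C)\subseteq W$ by \eqref{eq:max}. If $w\in W$ is raised, the new removal
times also satisfy \eqref{eq:sub}, because $L'_v(c)\subseteq L_v(c)$ and
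$\plu'(c)\le\plu(c)$ for $c\ne w$. So every loser remains a loser.
\end{proof}

By Theorem~\ref{thm:order}(\ref{o:ties}), \spv therefore ties in at most an
$m^3/\sqrt n$ fraction of elections. This answers the question on asymptotic
resolvability in \cite{KK23}.

\subsection{Computation and Perturbation}

The advantage of the sum aggregator is that each breakpoint of the excess is
crossed at most once as the levels increase.

\begin{lemma}\label{lem:poly}
For the sum aggregator and rational $\eps\in[0,1/m^2]$, the order $\ahead$ can be
computed in time polynomial in $n$, $m$ and the bit length of $\eps$.
\end{lemma}

\begin{proof}
Fix $a$. We compute a greatest element $x$ of $Z_a$. By \eqref{eq:rival},
$a\ahead b$ then holds exactly when $x(b)<0$. Consider the $m+2nm$ conditions
\[
z(c)\ge0,\qquad \sum_{c':\,c\succeq_v c'}\alpha(c')\ge1,\qquad
\sum_{c':\,c'\succeq_v c}\sigma(c')\le1 \qquad (c\in C,\ v\in V).
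\]
Each stays true when $z$ increases. Let $J(z)$ be the set of conditions that $z$
satisfies. For a set $J$ of conditions, let $Q(J)$ consist of the level vectors
anchored at $a$ that satisfy those in $J$, and satisfy the opposite weak
inequality for the others. On $Q(J)$, the caps and all excesses are affine
functions, and $Q(J)$ is a polytope.

Start from the vector $x$ with $x(a)=0$ and all other coordinates $-1$. By (E3),
$e(c;x)\ge0$ for $c\ne a$. In each round, set $J=J(x)$, and replace $x$ by an
optimal solution of the linear program
\[
\text{maximize }\sum_c z(c)\quad\text{subject to}\quad
z\in Q(J),\quad e(c;z)\ge0\ \text{ for all }c\ne a .
\]
The old $x$ is feasible, and the new $x$ has $J(x)\supseteq J$. Stop when
$J(x)=J$. There are at most $m+2nm+1$ rounds. Each program is determined by $J$
and has polynomial size.

At termination, every anchored level vector $z\ge x$ sufficiently close to $x$
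lies in $Q(J)$. If $e(c;x)>0$ for some $c\ne a$, then $x(c)<1$ by (E3), and by
(E1) increasing $x(c)$ slightly would improve the solution. Hence $x\in Z_a$ by
(E2). If $x$ is not greatest, a join gives $y\in Z_a$ with $y\ge x$ and $y\ne x$.
For small $\delta>0$, consider the non-empty polytope
\[
\Big\{z:\ x\le z\le y,\ \ \sum_c z(c)=\sum_c x(c)+\delta\Big\}.
\]
The map $\Phi$ fixes $x$ and $y$, preserves $\le$, and preserves the coordinate
sum of anchored vectors. It thus maps this polytope into itself and has a fixed
point there. For small $\delta$, that point is a better feasible solution than
$x$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:limit}
For the sum aggregator, the balance order is the same for all
$\eps\in(0,\eps_0]$, where $\eps_0=2^{-\mathrm{poly}(n,m)}$. This
\emph{perturbed order} contains the order for $\eps=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:rival}, $b\weak a$ holds if and only if, for some $J$, the bounded
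linear system $z\in Q(J)$, $e(\cdot\,;z)=0$, $z(b)\ge0$ is feasible. Such a system
is feasible exactly when it has a vertex. By Cramer's rule, this depends only on
the signs of the minors of its augmented matrix. The entries have the form
$p+q\eps$, with integers $p,q$ of absolute value $O(nm)$. Each minor is thus an
integer polynomial in $\eps$ whose coefficients are bounded by some
$H=2^{\mathrm{poly}(n,m)}$. Its sign is constant for $0<\eps\le1/(H+2)$, since the
lowest non-zero term, if there is one, outweighs the rest.

If $b\weak a$ for all small $\eps>0$, then a limit point of the witnessing vectors
shows that $b\weak a$ for $\eps=0$. This proves the containment.
\end{proof}

Parts \ref{o:dist}--\ref{o:res} of Theorem~\ref{thm:order} each involve at most
two elections. They therefore hold for the perturbed order, by taking $\eps>0$
small enough for both.

\section{Condorcet Rules with Optimal Distortion}

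\subsection{\sv and its Axiomatic Properties}

\begin{definition}[\sv]
\sv returns the undominated members of $\Max(S)$, where $S$ is the Smith set and
the balance order is that of the \emph{entire} election. We write $f_{\max}$ and
$f_{\mathrm{sum}}$ for the versions that use the two aggregators with $\eps=0$,
and $f_+$ for the version that uses the perturbed order.
\end{definition}

\begin{theorem}\label{thm:main}
Each of $f_{\max}$, $f_{\mathrm{sum}}$ and $f_+$ is a voting rule with distortion
3, and has a unique winner in all but at most an $m^3/\sqrt n$ fraction of
elections. Each satisfies \axiom{Anonymity}, \axiom{Neutrality},
\axiom{Monotonicity}, \axiom{Reversal Symmetry}, the \axiom{Pareto Property} and
\axiom{Smith Efficiency}, and hence \axiom{Condorcet Consistency},
\axiom{Condorcet Loser}, \axiom{Majority}, \axiom{Majority Loser} and
\axiom{Mutual Majority}. In addition:
\begin{enumerate}
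\item[(a)] $f_{\max}$ satisfies \axiom{Independence of Clones}. Any winner can be
made the unique winner by adding two voters who rank him first, and one suffices
if $n$ is even. If \spv has a unique winner and he is in the Smith set, then
$f_{\max}$ elects only him.
\item[(b)] $f_{\mathrm{sum}}$ satisfies \axiom{Independence of Clones} and runs in
polynomial time.
\item[(c)] $f_+$ satisfies \axiom{Resolvability} and runs in polynomial time. It
satisfies $\pi(f_+(\E))=f_+(\bar\E)$ whenever $f_{\mathrm{sum}}$ has a unique
winner in the contracted election $\bar\E$.
\end{enumerate}
\end{theorem}

\subsection{Axioms That Must Be Given Up}

Compared with Theorem~\ref{thm:kk}, the rule $f_+$ lacks \axiom{Convexity}, and
has \axiom{Resolvability} in place of \axiom{Strong Resolvability}. We first show
that each concession is necessary, and that \axiom{Electoral Consistency} is out
of reach.

\begin{proposition}\label{prop:limits}
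Let $f$ satisfy \axiom{Anonymity} and \axiom{Neutrality}. If $f$ satisfies
\axiom{Condorcet Consistency} and \axiom{Reversal Symmetry}, then it violates both
\axiom{Convexity} and \axiom{Strong Resolvability}. If $f$ satisfies
\axiom{Majority} and \axiom{Majority Loser}, then it violates \axiom{Electoral
Consistency}.
\end{proposition}

\begin{proof}
A candidate beaten by all others beats all others in the reversed election. So
\axiom{Condorcet Consistency} and \axiom{Reversal Symmetry} imply \axiom{Condorcet
Loser}.

Place $c$ at the origin of the Euclidean plane, and $a_1,a_2,a_3$ equally spaced
on the unit circle. For each ordering $(i,j,k)$ of $\{1,2,3\}$, place a voter at
$-2a_k$ with ranking $a_i\succ a_j\succ c\succ a_k$. Her distances are
$\sqrt3,\sqrt3,2,3$, so the embedding is consistent. Every $a_i$ beats $c$. By
symmetry, the winners are $a_1,a_2,a_3$, which violates \axiom{Convexity}.

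\axiom{Strong Resolvability} implies \axiom{Resolvability}. It also implies
positive involvement, which says that a winner still wins after a voter ranking
him first is added. By \cite{Holliday}, no rule has these two properties together
with \axiom{Condorcet Consistency} and \axiom{Condorcet Loser}, even when all
rankings are strict.

Finally, Young \cite{Young} showed that an anonymous, neutral and electorally
consistent rule maximizes a sequence of positional scores lexicographically. Let
$m=3$, and let $(s_1,s_2,s_3)$ be the first non-constant score vector, which
exists by \axiom{Majority}. Take $k+1$ voters $a\succ b\succ c$, together with $k$
voters $b\succ c\succ a$ or with $k$ voters $c\succ a\succ b$. Since $a$ must win,
\[
s_1-s_2\ge k(s_2-s_3)\quad\text{and}\quad s_1-s_3\ge k(s_3-s_2)
\qquad\text{for all }k\ge0 .
\]
Hence $s_1>s_2=s_3$. With three voters $a\succ b\succ c$, two voters
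$b\succ c\succ a$ and two voters $c\succ b\succ a$, the rule then elects $a$,
violating \axiom{Majority Loser}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Anyone who dominates a member of $S$ is in $S$. Since domination is a strict
partial order, Theorem~\ref{thm:order}(\ref{o:par}) gives:
\begin{equation}\label{eq:up}
\text{every member of $\Max(S)$ is a winner or is dominated by a winner.}
\end{equation}
In particular, there is a winner. \axiom{Anonymity}, \axiom{Neutrality}, the
\axiom{Pareto Property} and \axiom{Smith Efficiency} hold by construction.

Let $w$ be a winner. If $c\in S$, then $w\weak c$, so $\cost(w)\le3\,\cost(c)$ by
Theorem~\ref{thm:order}(\ref{o:dist}). If $c\notin S$, then $w$ beats $c$, and the
same bound follows from Lemma~\ref{lem:cut}. Thus the distortion is 3.

Lemma~\ref{lem:limit} gives $f_+(\E)\subseteq f_{\mathrm{sum}}(\E)$, so the bound
on ties follows for all three rules from Theorem~\ref{thm:order}(\ref{o:ties}).
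The running times follow from Lemmas~\ref{lem:poly} and~\ref{lem:limit}. A unique
maximal element of a finite partial order is ahead of all others, so
Proposition~\ref{prop:spv} gives the last claim in (a). Four lemmas cover the
remaining claims.

\begin{lemma}
All three rules satisfy \axiom{Monotonicity}.
\end{lemma}

\begin{proof}
Raise a winner $w$. The set $S$ remains dominant. Also, $w$ still reaches
everyone, because a simple path from $w$ uses no edge into $w$. So the new Smith
set satisfies $w\in S'\subseteq S$. By Theorem~\ref{thm:order}(\ref{o:mon}), we
still have $w\weak c$ for all $c\in S$. Since $w$ is still undominated, he wins.
\end{proof}

\begin{lemma}
All three rules satisfy \axiom{Reversal Symmetry}.
\end{lemma}

\begin{proof}
Suppose that $w$ is the unique winner and also wins the reversed election. If
$S\ne C$, then $C\setminus S$ is dominant in the reversed election, which excludes
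$w$. So $S=C$, and likewise in the reversed election. By
Theorem~\ref{thm:order}(\ref{o:rev}), $w$ is ahead of no one. Any
$c\in\Max(C\setminus\{w\})$ therefore lies in $\Max(C)$. By \eqref{eq:up}, $w$
dominates $c$. But then $w$ is dominated in the reversed election, and cannot win
it.
\end{proof}

\begin{lemma}
The rule $f_+$ satisfies \axiom{Resolvability}. For $f_{\max}$, two added voters
suffice, and one suffices if $n$ is even.
\end{lemma}

\begin{proof}
Let $w$ be a winner. It is enough to ensure that afterwards $w\in S'\subseteq S$
and $w$ is ahead of all other members of $S$. Take a directed spanning tree of
$S$, rooted at $w$, in which each parent weakly beats his children. List $S$ with
parents before children. Adding a ballot that orders $S$ according to this list
preserves all tree edges. If $S$ also remains dominant, then $w\in S'\subseteq S$.

For $f_+$, add the ballot consisting of this list followed by $C\setminus S$. The
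set $S$ remains dominant, and Theorem~\ref{thm:order}(\ref{o:res}) applies.

For $f_{\max}$, add the ballot consisting of $w$, then $C\setminus S$, then the
rest of the list. By Theorem~\ref{thm:order}(\ref{o:res}), $w$ is now ahead of the
rest of $S$. If $n$ is even, all margins between $S$ and its complement were at
least 2, so $S$ remains dominant. For arbitrary $n$, add a second ballot that
ranks $w$ first and all others in the order opposite to the first ballot. By
Theorem~\ref{thm:order}(\ref{o:mon}), $w$ stays ahead. Together, the two ballots
improve the margins of $w$ and change no other margin, so $w\in S'\subseteq S$.
\end{proof}

\begin{lemma}
The rules $f_{\max}$ and $f_{\mathrm{sum}}$ satisfy \axiom{Independence of
Clones}. If $|f_{\mathrm{sum}}(\bar\E)|=1$, then $\pi(f_+(\E))=f_+(\bar\E)$.
\end{lemma}

\begin{proof}
Consider $f_{\max}$ or $f_{\mathrm{sum}}$, and let $\bar S$ be the Smith set of
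$\bar\E$. If $\bar S=\{k\}$, then $K$ is dominant in $\E$, and \axiom{Smith
Efficiency} gives the claim. Otherwise, $\pi^{-1}(\bar S)$ is dominant and
strongly connected, so it equals $S$.

By Theorem~\ref{thm:order}(\ref{o:clone}), contraction preserves the balance order
on pairs not contained in $K$. It also preserves domination on such pairs. Hence a
candidate outside $K$ wins $\E$ if and only if he wins $\bar\E$, and $k$ wins
$\bar\E$ if a member of $K$ wins $\E$.

Conversely, let $k$ win $\bar\E$, and take $c\in\Max(K)$. No member of
$S\setminus K$ is ahead of $c$, so $c\in\Max(S)$. By \eqref{eq:up}, some winner
equals or dominates $c$. This winner is in $K$, because $k$ is undominated.

Finally, $\pi(f_+(\E))$ and $f_+(\bar\E)$ are non-empty subsets of
$\pi(f_{\mathrm{sum}}(\E))=f_{\mathrm{sum}}(\bar\E)$. They coincide if this set is
a singleton.
\end{proof}

\section{The Pareto Property without Concessions}

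Deleting the dominated winners of \spv can destroy \axiom{Convexity}, as noted in
\cite{KK23}. A different tie-breaking step preserves all of Theorem~\ref{thm:kk}.

Let $W$ be the winner set of \spv. Let $r(c)$ be the worst position of $c$ in any
ranking, counting from 1 at the top. If $|W|=1$, return $W$. Otherwise, let $t$ be
the second smallest value of $r$ on $W$, counted with multiplicity, and let
$T=\{c\in W: r(c)\le t\}$. Return $T$ if none of its members is dominated.
Otherwise, return the minimizer of $r$ on $W$.

\begin{theorem}\label{thm:pareto}
This polynomial-time rule has every property listed in Theorem~\ref{thm:kk}, and
satisfies the \axiom{Pareto Property}.
\end{theorem}

\begin{proof}
If $b$ dominates $c\in W$, then $r(b)<r(c)$, and $b\in W$ because $W$ is
prefix-intersecting. So if $c\in T$ is dominated by $b$, then $r(b)<t$. This makes
$b$ the unique minimizer of $r$ on $W$, and hence undominated. Thus the rule is
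well defined and satisfies the \axiom{Pareto Property}.

The rule is anonymous and neutral. It returns a non-empty subset of $W$, so it
inherits the distortion bound, \axiom{Strong Resolvability} and the three majority
axioms. The set $T$ is the intersection of $W$ with each voter's top $t$
candidates. An undominated singleton is the intersection of the initial segments
ending at it. So the output is prefix-intersecting, and \axiom{Convexity} holds.

Suppose that the output is $\{w\}$. Then either $W=\{w\}$, or $w$ dominates
someone. After reversal, $w$ loses by Theorem~\ref{thm:kk} in the first case, and
by the \axiom{Pareto Property} in the second. This proves \axiom{Reversal
Symmetry}.

For \axiom{Monotonicity}, raise a returned candidate $w$, and use primes for the
new election. By Theorem~\ref{thm:kk} and Proposition~\ref{prop:spv},
$w\in W'\subseteq W$, and we may assume that $|W'|\ge2$. We have $r'(w)\le r(w)$,
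and $r'(c)\ge r(c)$ for $c\ne w$. If $w$ was the unique minimizer, he remains so
and is returned. Otherwise, the original output was $T$, and $T$ has no dominated
member. At most one member of $W'$ has a smaller value of $r'$ than $w$, so
$w\in T'$. If $w$ is not returned, then some $c\in T'$ is now dominated by a
unique minimizer $b\ne w$. In that case,
\[
r(c)\le r'(c)\le t'=r'(w)\le r(w)\le t,
\]
so $c\in T$. Since $b\ne w$, he already dominated $c$ in the original election, a
contradiction.
\end{proof}

\section{Conclusion and Future Directions}

Treating support and vetoes symmetrically extends \spv to a monotone order with a
cost guarantee for every pair. Through this order, optimal metric distortion can
be combined with monotonicity, reversal symmetry, the Pareto property, Smith
efficiency and independence of clones, while ties remain rare.

Three questions remain open. First, can one rule have the common properties in
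Theorem~\ref{thm:main} together with both \axiom{Independence of Clones} and
one-voter \axiom{Resolvability} in every election? The obstacle for $f_{\max}$ is
that, for odd $n$, our tie-breaking ballot can erase a margin of one and enlarge
the Smith set.

Second, \textsc{Schulze} and \textsc{RankedPairs} ignore candidates outside the
Smith set, whereas the balance order depends on them. Example~\ref{ex:naive} shows
the danger of simply deleting them. We do not know whether a monotone and
resolvable rule with distortion 3 can ignore them.

Third, we do not know whether $f_{\max}$ can be computed in polynomial time. The
argument of Lemma~\ref{lem:poly} does not apply to it, since two caps may overtake
each other repeatedly as the levels increase.

\end{document}
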